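\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sg}{sgn}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The Oscillation of Automorphic Distributions\\ for $SL(2)$, by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Schmid proved that the continuous antiderivatives of automorphic distributions for $SL(2)$ violate certain pointwise H\"older conditions at every irrational point. We give a short proof of their theorem: we magnify the antiderivative near the given point and pass to a limit in the equation of automorphy. No asymptotic expansion is needed, and neither constant terms nor irrationality measures enter. The conclusion is somewhat stronger than the original one, and for cusp forms it is sharp at every irrational point.
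\end{abstract}

\section{Introduction}\label{intro}

In 1916 Hardy \cite{Ha} showed that Riemann's function
\begin{equation}\label{riemann}
R(x)\ =\ \sum_{n\geq1}\frac{\sin(\pi n^2x)}{n^2}
\end{equation}
does not satisfy $R(x)-R(x_0)=o(|x-x_0|^{3/4})$ at any irrational $x_0$. Duistermaat \cite{Du} later explained the local behavior of $R$ by the automorphy of its distribution derivative. Miller and Schmid \cite{MS} extended his analysis to the automorphic distributions $\tau$ attached to Maass forms and to modular forms of weight one. Such a distribution has a spectral parameter $\lambda$ with $|\Re\lambda|<1$, and apart from its constant term it is the derivative of a continuous periodic function $\phi_\tau$. The main theorem of \cite{MS}, at the end of \S5 there, says that if $\Re\tau\not\equiv0$ and $x_0$ is irrational, then
\begin{equation}\label{ms}
\limsup_{x\to x_0}\ \frac{|\Re\phi_\tau(x)-\Re\phi_\tau(x_0)|}{|x-x_0|^{\alpha}}\ =\ \infty
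\end{equation}
under any one of the conditions
\begin{equation}\label{cases}
\begin{aligned}
&\text{a)}\ \ \Re\lambda\leq0,\ \ \alpha\geq1+\Re\lambda\,;\\
&\text{b)}\ \ \Re\lambda\leq0,\ \ \alpha>\tfrac{1+\Re\lambda}2,\ \ x_0\ \text{of irrationality measure }2\,;\\
&\text{c)}\ \ \lambda>0,\ \ \alpha>\tfrac{1+\lambda}2\,.
\end{aligned}
\end{equation}
Their proof starts from an asymptotic expansion of $\phi_\tau$ at a rational point $p/q$, with an error term that is explicit in $q$. It then balances the terms against each other by means of an auxiliary parameter. This is done in five separate situations, depending on $\lambda$, on the constant terms at the cusps, and on the irrationality measure of $x_0$.

We shall prove, by a single argument, that the upper limit in (\ref{ms}) is already positive for $\alpha=\frac{1+\Re\lambda}2$, at every irrational point. That contains a), b) and c), and removes the Diophantine hypothesis from b). The idea is to magnify $\tau$ by the factor $q^2$ near a Dirichlet approximation $p/q$ of $x_0$. By automorphy, the normalized magnifications range over a compact family of distributions, none of which has zero real part. If $\Re\phi_\tau$ were too regular at $x_0$, their real parts would tend to zero.

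Section \ref{autosec} contains the definitions, the one identity on which everything rests, and a short lemma about real parts. In section \ref{regsec} we state our hypotheses and rewrite the identity in terms of the antiderivative. Section \ref{ratsec} recovers the criterion of \cite{MS} for differentiability at rational points; it is not used afterwards. The main theorem is proved in section \ref{irratsec}. In the last section we apply the same proof to higher antiderivatives and to the function (\ref{riemann}).

For holomorphic modular forms there is another approach, which descends from Hardy's. One bounds the form from below at a sequence of points on the vertical ray above $x_0$, and transfers the bound to the real axis. Chamizo \cite{Ch}, Chamizo, Petrykiewicz and Ruiz-Cabello \cite{CPR}, and Pastor \cite{Pa} make the transfer with the Poisson kernel or with wavelets, and Broucke and Vindas \cite{BV} with the Phragm\'en--Lindel\"of principle. In the holomorphic case these papers determine the exact H\"older exponents, even for non-cuspidal forms, which we do not attempt. Our use of compactness is a counterpart of \cite[Lemma 3.4]{Ch}, but we stay on the real line, so there is nothing to transfer and holomorphy is irrelevant. Le \cite{Le} treats the related question of tangent lines to the plane curves $x\mapsto\phi_\tau(x)$.

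The ingredients of our proof are old. The change of variables which moves $p/q$ to infinity is also the starting point of \cite{Du,MS}. Studying a distribution at a point through its dilates goes back to {\L}ojasiewicz \cite{Lo}. Magnifying an equivariant object at a limit point of the group and extracting a limit is a standard device in proofs of Mostow rigidity; see in particular Tukia \cite{Tu}. What we add is the observation that this device replaces all the estimates in \cite[\S5]{MS}.

\section{Automorphic distributions}\label{autosec}

Let $\Gamma\subset SL(2,\Z)$ be a normal subgroup of finite index, and let $\lambda\in\C$, $\delta\in\Z/2\Z$. We write $\mu=\Im\lambda$. As in \cite{MS}, distributions transform like functions under changes of variable. The space $V^{-\infty}_{\lambda,\delta}$ consists of the pairs $(\tau,\tilde\tau)$ of distributions on $\R$ related by $\tilde\tau(x)=(\sg x)^\delta|x|^{\lambda-1}\tau(-1/x)$ for $x\neq0$; one denotes a pair by its first member. It carries the principal series representation $\pi_{\lambda,\delta}$ of $SL(2,\R)$. If $\tau_g$ stands for the first member of $\pi_{\lambda,\delta}(g^{-1})\tau$, then by definition
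\begin{equation}\label{action}
\tau_g(x)\ =\ \bigl(\sg(cx+d)\bigr)^\delta\,|cx+d|^{\lambda-1}\,\tau\Bigl(\frac{ax+b}{cx+d}\Bigr),\qquad g=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\end{equation}
wherever $cx+d\neq0$. From now on,
\begin{equation}\label{standing}
\tau\in V^{-\infty}_{\lambda,\delta}\ \text{ is $\Gamma$-invariant, \ and }\ \Re\tau\not\equiv0\ \text{ on }\R\,.
\end{equation}
Statements about imaginary parts follow by considering $-i\tau$.

The translate $\tau_g$ depends only on the coset $\Gamma g$. Choose $N\geq1$ so that $u=\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)\in\Gamma$. For $g\in SL(2,\Z)$, normality gives $\Gamma gu=\Gamma g$. Hence
\begin{equation}\label{finite}
\text{the $\tau_g$, $\,g\in SL(2,\Z)$, are finite in number and have period $N$.}
\end{equation}
We shall use several times that a periodic distribution which vanishes on a half line vanishes identically.

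Given a fraction $p/q$ in lowest terms, with $q>0$, choose integers $r,s$ such that $pr-qs=1$ and $0\leq r<q$. We call $\sigma=\tau_g$, with $g=\left(\begin{smallmatrix}p&s\\q&r\end{smallmatrix}\right)$, the translate \emph{attached to} $p/q$. Substituting $x=t-r/q$ in (\ref{action}) gives
\begin{equation}\label{key}
\tau\Bigl(\frac pq-\frac1{q^2t}\Bigr)\ =\ (\sg t)^\delta\,|qt|^{1-\lambda}\,\sigma\Bigl(t-\frac rq\Bigr)\qquad(t\neq0).
\end{equation}
Since $\Re\tau$ cannot vanish on the half line $x<p/q$, it follows that
\begin{equation}\label{nonzero}
\sigma\not\equiv0\,,\quad\text{and}\quad\Re\sigma\not\equiv0\ \text{ if }\ \mu=0\,.
\end{equation}

\begin{lem}\label{lemma}
Let $\sigma$ be attached to some fraction, $\theta\in\R$, and $|\omega|=1$, with $\omega=1$ if $\mu=0$. Then the real part of $v(t)=\omega\,t^{-i\mu}\sigma(t-\theta)$ does not vanish identically on $t>1$.
\end{lem}

\begin{proof}
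For $\mu=0$ this follows from (\ref{nonzero}) and periodicity. Let $\mu\neq0$, and suppose $\Re v=0$ on $t>1$. Periodicity of $\sigma$ gives $v(t+N)=(1+N/t)^{-i\mu}\,v(t)$. Taking real parts, we get
\[
\sin\bigl(\mu\log(1+N/t)\bigr)\,\Im v(t)\ =\ 0\qquad(t>1).
\]
The sine has no zeros when $t$ is large. Thus $v$, and with it $\sigma$, vanishes on a half line, contrary to (\ref{nonzero}).
\end{proof}

\section{Regularity properties}\label{regsec}

In sections \ref{regsec}--\ref{irratsec} we assume, besides (\ref{standing}), that
\begin{equation}\label{hyp}
|\Re\lambda|<1\,,\quad\text{and $\tau$ is the derivative of a continuous function.}
\end{equation}
Both conditions are among the hypotheses of \cite[\S\S4--5]{MS}, where $\lambda$ is purely imaginary or lies in $(-1,1)$. The further conditions imposed there at the cusps will not be needed. We write $\tau=c_\tau+\phi_\tau'$, with $c_\tau$ the constant term of the Fourier series of $\tau$, and $\phi_\tau$ continuous, periodic, and of mean zero. Put
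\begin{equation}\label{defF}
\beta\ =\ \frac{1+\Re\lambda}2\ \in\ (0,1)\,,\qquad F(x)\ =\ \Re\bigl(c_\tau x+\phi_\tau(x)\bigr).
\end{equation}
Then $F'=\Re\tau$, and the chain rule turns (\ref{key}) into
\begin{equation}\label{keyF}
\frac d{dt}\,F\Bigl(\frac pq-\frac1{q^2t}\Bigr)\ =\ (\sg t)^\delta\,|qt|^{-2\beta}\,\Re\Bigl(|qt|^{-i\mu}\,\sigma\Bigl(t-\frac rq\Bigr)\Bigr)\qquad(t\neq0).
\end{equation}

For comparison with our lower bound, and for no other purpose, we quote an upper bound.

\begin{thm}[Schmid \cite{Sc}]\label{schmid}
If $|\Re\lambda|<1$ and $\tau$ is cuspidal in the sense of \cite[\S2]{MS}, then $\phi_\tau(x)-\phi_\tau(y)=O(|x-y|^\beta)$, uniformly in $x$ and $y$.
\end{thm}

\section{Behavior near rational points}\label{ratsec}

Fix $p/q$, with attached translate $\sigma$. The function
\[
H(t)\ =\ F\Bigl(\frac pq-\frac1{q^2t}\Bigr)-F\Bigl(\frac pq\Bigr)
\]
tends to $0$ as $t\to\pm\infty$, and (\ref{keyF}) gives its derivative. We claim that there is no $L\in\R$ such that
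\begin{equation}\label{flat}
F(p/q+h)-F(p/q)\ =\ Lh+o(|h|^{2\beta})\qquad(h\to0).
\end{equation}
Otherwise $E(t)=H(t)+L/(q^2t)$ is $o(t^{-2\beta})$ as $t\to+\infty$. The functions $(qnN)^{2\beta}E(t+nN)$ then tend to $0$ uniformly on $t>0$ as $n\to\infty$, so their derivatives
\[
\Re\Bigl((qnN)^{-i\mu}\Bigl(1+\frac t{nN}\Bigr)^{-1-\lambda}\sigma\Bigl(t-\frac rq\Bigr)\Bigr)\ -\ \frac{L\,(qnN)^{2\beta}}{q^2(t+nN)^2}
\]
tend to $0$ as distributions. The second term does so by itself, because $\beta<1$. Hence $\Re(\omega\sigma)\equiv0$ for every subsequential limit $\omega$ of $(qnN)^{-i\mu}$. If $\mu=0$, then $\omega=1$. If $\mu\neq0$, every $\omega$ on the unit circle occurs, since $\log n$ tends to infinity in steps that tend to zero. Either conclusion contradicts (\ref{nonzero}), and the claim follows. When $\Re\lambda\leq0$ we have $2\beta\leq1$, so $F$ is not differentiable at $p/q$.

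Now let $0<\lambda<1$. By (\ref{key}), $\sigma$ agrees on a half line with a smooth multiple of the derivative of a continuous function. It therefore has a continuous antiderivative there, and by periodicity $\sigma=c_\sigma+\phi_\sigma'$, with $c_\sigma$ constant and $\phi_\sigma$ continuous and periodic. In terms of the bounded function $\psi(t)=\Re\phi_\sigma(t-r/q)$,
\[
q^{1+\lambda}H(t)\ =\ -\frac{\Re c_\sigma}{\lambda\,t^{\lambda}}+\frac{\psi(t)}{t^{1+\lambda}}-(1+\lambda)\int_t^\infty\frac{\psi(y)}{y^{2+\lambda}}\,dy\qquad(t>0),
\]
because the two sides have the same derivative and vanish at infinity. The same computation applies for $t<0$, up to signs. Consequently
\begin{equation}\label{cusp}
F(p/q+h)-F(p/q)\ =\ \pm\,\lambda^{-1}q^{\lambda-1}(\Re c_\sigma)\,|h|^\lambda+O(|h|^{1+\lambda}),
\end{equation}
with a sign depending only on $\delta$ and $\sg h$. We have obtained the criterion of \cite[\S4]{MS}:

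\begin{prop}
If $\Re\lambda\leq0$, then $\Re\phi_\tau$ is differentiable at no rational point. If $0<\lambda<1$, it is differentiable at $p/q$ precisely when $\Re c_\sigma=0$, and its derivative there is then $-\Re c_\tau$.
\end{prop}

\section{Behavior near irrational points}\label{irratsec}

Let $x_0$ be irrational, and suppose that $\Re\phi_\tau(x)-\Re\phi_\tau(x_0)=o(|x-x_0|^\beta)$ as $x\to x_0$. Since $\beta<1$, the linear term in (\ref{defF}) is negligible, and
\begin{equation}\label{small}
F(x)-F(x_0)\ =\ o(|x-x_0|^\beta).
\end{equation}
By Dirichlet's theorem there are reduced fractions $p_n/q_n$ with $q_n\to\infty$ and $|x_0-p_n/q_n|<q_n^{-2}$. Let $r_n$ and $\sigma_n$ correspond to them as in (\ref{key}), and define
\begin{equation}\label{zoom}
F_n(t)\ =\ q_n^{2\beta}\Bigl(F\Bigl(\frac{p_n}{q_n}-\frac1{q_n^2t}\Bigr)-F(x_0)\Bigr)\qquad(t>1).
\end{equation}
Here $F$ is evaluated within $2q_n^{-2}$ of $x_0$. So $F_n\to0$ uniformly by (\ref{small}), and therefore $F_n'\to0$ as distributions. In view of (\ref{keyF}),
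\begin{equation}\label{limit}
t^{2\beta}F_n'(t)\ =\ \Re\Bigl(q_n^{-i\mu}\,t^{-i\mu}\,\sigma_n\Bigl(t-\frac{r_n}{q_n}\Bigr)\Bigr)\ \longrightarrow\ 0\qquad\text{on }\ t>1\,.
\end{equation}
The $\sigma_n$ lie in a finite set, the $r_n/q_n$ in $[0,1]$, and the $q_n^{-i\mu}$ on the unit circle. Along a subsequence, then, $\sigma_n=\sigma$, $\,r_n/q_n\to\theta$, and $q_n^{-i\mu}\to\omega$, with $\omega=1$ if $\mu=0$. Translation acts continuously on distributions, so (\ref{limit}) implies
\[
\Re\bigl(\omega\,t^{-i\mu}\,\sigma(t-\theta)\bigr)\ =\ 0\qquad\text{on }\ t>1\,.
\]
This contradicts lemma \ref{lemma}, and proves:

\begin{thm}\label{main}
Under the hypotheses (\ref{standing}) and (\ref{hyp}), for every irrational $x_0$,
\[
\limsup_{x\to x_0}\ \frac{|\Re\phi_\tau(x)-\Re\phi_\tau(x_0)|}{|x-x_0|^{(1+\Re\lambda)/2}}\ >\ 0\,.
\]
Hence (\ref{ms}) holds for every $\alpha>\frac{1+\Re\lambda}2$, and $\Re\phi_\tau$ is not differentiable at $x_0$.
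\end{thm}

Each of the conditions (\ref{cases}) implies $\alpha>\beta$; for a) this is because $2\beta>\beta$. Theorem \ref{main} thus contains the whole of Miller and Schmid's theorem. Together with theorem \ref{schmid} it also gives:

\begin{cor}
If $\tau$ is cuspidal, the upper limit in theorem \ref{main} is finite and positive. The pointwise H\"older exponent of $\Re\phi_\tau$ then equals $\frac{1+\Re\lambda}2$ at every irrational point.
\end{cor}

\section{Final remarks}\label{final}

The proof gives a bound that is uniform in $x_0$. Indeed, there exists $\kappa>0$ such that
\begin{equation}\label{osc}
\max_{0\leq h\leq q^{-2}}\ |F(p/q-h)-F(p/q)|\ \geq\ \kappa\,q^{-2\beta}
\end{equation}
for all reduced fractions $p/q$. If not, the functions (\ref{zoom}), with $F(p_n/q_n)$ in place of $F(x_0)$, would tend to $0$ uniformly for some sequence of fractions, and we would again arrive at (\ref{limit}). By the triangle inequality, the upper limit in theorem \ref{main} is therefore at least $2^{-1-\beta}\kappa$ at every irrational point.

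Higher antiderivatives require no new idea. We keep (\ref{standing}), but replace (\ref{hyp}) by $\Re\lambda<1$. Let $k\geq1$ be an integer with $\beta_k=k+\frac{\Re\lambda-1}2>0$, and let $G$ be a continuous real function with $G^{(k)}=\Re\tau$. Then, for irrational $x_0$, no real polynomial $P$ satisfies
\begin{equation}\label{higher}
G(x)-P(x)\ =\ o(|x-x_0|^{\beta_k})\qquad(x\to x_0).
\end{equation}
Otherwise the functions $q_n^{2\beta_k}(G-P)(x_n(t))$, with $x_n(t)=p_n/q_n-1/(q_n^2t)$, tend to $0$ uniformly on $t>1$. Applying $(t^2\frac d{dt})^k$, we find that
\[
q_n^{\Re\lambda-1}\,\bigl(\Re\tau-P^{(k)}\bigr)(x_n(t))\ \longrightarrow\ 0
\]
as distributions. The contribution of $P$ tends to $0$ because $\Re\lambda<1$. By (\ref{key}), what remains is $t^{1-\Re\lambda}$ times the real part displayed in (\ref{limit}), and we have seen that this cannot tend to $0$. For a cusp form of weight two, $\lambda=-1$ and $\beta_2=1$. The real and imaginary parts of its second antiderivative are thus non-differentiable at all irrational points, as stated without detailed proof in \cite[\S6]{MS}.

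Finally, automorphy entered the proof of theorem \ref{main} only through the periodicity of $\tau$ and the identity (\ref{key}) for $t>0$, with $\sigma$ drawn from a finite set of periodic distributions. Consider $\vartheta(z)=\sum_{n\in\Z}e^{\pi in^2z}$. By the classical transformation law, for each matrix in $SL(2,\Z)$ the function $(cz+d)^{-1/2}\,\vartheta\bigl(\frac{az+b}{cz+d}\bigr)$ is an eighth root of unity times one of Jacobi's three theta constants, all of which have period $8$. The boundary distribution of $\vartheta$ therefore satisfies (\ref{key}) for $t>0$, with $\lambda=1/2$. In this case $\beta=3/4$ and $F(x)=x+\frac2\pi R(x)$, so the argument of section \ref{irratsec} also proves the theorem of Hardy with which we began.

\end{document}
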